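\documentclass[11pt]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bfa}{\mathbf{A}}
\newcommand{\bfb}{\mathbf{B}}
\newcommand{\bfc}{\mathbf{C}}
\newcommand{\bfg}{\mathbf{G}}
\newcommand{\bfh}{\mathbf{H}}
\newcommand{\bfk}{\mathbf{K}}
\newcommand{\bfp}{\mathbf{P}}
\newcommand{\bft}{\mathbf{T}}
\newcommand{\bfu}{\mathbf{U}}
\newcommand{\bfv}{\mathbf{V}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\DeclareMathOperator{\Ad}{Ad}
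\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\diag}{diag}
\newcommand{\heading}[1]{\medskip\noindent{\bf #1 }\nopagebreak}

\begin{document}

\title[Commensurators of solvable $S$-arithmetic groups]{A short proof
  that commensurators of solvable $S$-arithmetic groups are algebraic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Studenmund proved that the abstract commensurator of a solvable
  $S$-arithmetic group is the group of rational points of a linear
  algebraic group. We give a short proof with no case distinctions. The
  group is placed in the affine group of a unipotent group, where every
  commensuration becomes a conjugation and the conjugating elements are
  cut out by polynomial equations. The same proof works over number
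  fields.
\end{abstract}

\maketitle

\section{Introduction}

\heading{Overview.} This note gives a short proof of Studenmund's
theorem on commensurators of solvable $S$-arithmetic groups. The proof
occupies Section \ref{proofsec}. It consists of a lemma in linear
algebra, an application of the Jordan decomposition, and the computation
of a centralizer, and it quotes only textbook facts.

\heading{Background.} A {\em $\Q$-group} is a Zariski-closed subgroup
$\bfg \leq \GL_n(\C)$ defined over $\Q$. Given a finite set $S$ of
primes, put $\Z_S = \Z[1/p : p \in S]$ and
$\bfg(S) = \bfg \cap \GL_n(\Z_S)$.

A {\em commensuration} of a group $\Gamma$ is an isomorphism between two
of its finite-index subgroups, considered up to restriction to smaller
finite-index subgroups. Commensurations form a group $\Comm(\Gamma)$,
the {\em abstract commensurator}. It does not change when $\Gamma$ is
replaced by a subgroup of finite index.

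\heading{Main result.} We reprove the following.

\begin{theorem}[Studenmund \cite{Stu16}] \label{mainthm}
  For every solvable $\Q$-group $\bfg$ and every finite set of primes
  $S$, possibly empty, there is a $\Q$-group $\bfa$ with
  $\Comm(\bfg(S)) \cong \bfa(\Q)$.
\end{theorem}

The original proof, in its arXiv version of September 2013, has three
stages. First it treats groups whose maximal torus acts faithfully on
the unipotent radical. Following Grunewald and Platonov \cite{GP99}, it
builds an automorphism of $\bfg$ from a commensuration, corrects it by a
cohomological argument, and appeals to the algebraic structure of
$\Aut(\bfg)$. Next, for $S \neq \emptyset$, it restores the central
torus through a chain of split extensions, whose actions must each be
shown to be algebraic. Finally, the case $S = \emptyset$ is deduced from
\cite{Stu15} or from a further theorem of \cite{GP99}.

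The proof below needs none of these stages. It does not split the torus,
it does not use $\Aut(\bfg)$, and it never asks whether $S$ is empty.

\heading{Explicit description of the commensurator.} For a unipotent
$\Q$-group $\bfv$, write $\Aff(\bfv) = \bfv \rtimes \Aut(\bfv)$. We
obtain Theorem \ref{mainthm} in the following form.

\begin{theorem} \label{affthm}
  Let $\bfg$ and $S$ be as above. Some finite-index subgroup
  $\Gamma \leq \bfg(S)$ embeds in $\Aff(\bfv)(\Q)$, for a unipotent
  $\Q$-group $\bfv$, in such a way that conjugation induces an exact
  sequence
  \[
  1 \to \bfk(\Q) \to (\bfv \rtimes \bfb)(\Q) \to \Comm(\Gamma) \to 1.
  \]
  Here $\bfb$ is a $\Q$-subgroup of $\Aut(\bfv)$, and $\bfk$ is a normal
  unipotent $\Q$-subgroup of $\bfv \rtimes \bfb$. One may take
  $\bfa = (\bfv \rtimes \bfb)/\bfk$.
\end{theorem}

The setting is classical. The group $\bfv$ is the unipotent radical of
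the algebraic hull of $\Gamma$. The hull is due to Mostow \cite{Mos70}
for polycyclic groups and to Arapura and Nori \cite{AN99} for solvable
groups of finite rank; see also Der\'e and Pengitore \cite{DP25}. The
group $\Sigma$ below is a unipotent shadow in the sense of \cite{BG06}.
For polycyclic groups, the embedding in $\Aff(\bfv)$ and its uniqueness
up to conjugacy come from work of Dekimpe \cite{Dek03} and Baues
\cite{Bau04}, and \cite{Stu15} uses the hull to compute the
commensurator. Proposition \ref{rigid} is a form of the extension
property of the hull. We prove it directly and use no result from these
papers.

The case distinctions disappear because of Lemma \ref{linear}, which
turns the two requirements on an element of $\bfb(\Q)$ into equations.
The arithmetic requirement becomes membership in an algebra of matrices,
the quasi-endomorphism algebra familiar from the theory of torsion-free
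abelian groups. Compatibility with the torus becomes the preservation of
a bilinear map, once we take logarithms of eigenvalues.

\heading{Number fields and Baumslag--Solitar groups.} Section
\ref{extrasec}, which is not needed for the main theorem, observes that
the same proof covers $S$-arithmetic groups over number fields. It also
recovers Bogopolski's computation \cite{Bog10} of $\Comm(BS(1,q))$ for
all $q \geq 2$, as a remark in the arXiv version of \cite{Stu16}
suggested might be possible.

\section{Background and definitions} \label{backgroundsec}

An element $g$ of a group containing $\Gamma$ {\em commensurates}
$\Gamma$ if $\Gamma \cap g\Gamma g^{-1}$ has finite index in both
$\Gamma$ and $g\Gamma g^{-1}$. Such elements form a group, which maps to
$\Comm(\Gamma)$ by conjugation. Note that a subgroup of a semidirect
product has finite index if and only if it meets each of the two factors
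in a subgroup of finite index.

We use the following standard facts.

\begin{enumerate}[label=(F\arabic*), leftmargin=*, itemsep=3pt]
\item \label{quot} {\em Closures and quotients.} The Zariski closure of
  a subgroup of $\GL_n(\Q)$ is a $\Q$-group. If $\bfk$ is a normal
  unipotent $\Q$-subgroup of a $\Q$-group $\bfp$, then $\bfp/\bfk$ is a
  $\Q$-group and $(\bfp/\bfk)(\Q) = \bfp(\Q)/\bfk(\Q)$. See
  \cite[1.3, 6.8]{Bor91} and \cite[III.2.1]{Ser97}.

\item \label{jordan} {\em Jordan decomposition.} Each element $g$ of a
  linear algebraic group is uniquely a product
  $g_{\mathrm u} g_{\mathrm s}$ of commuting unipotent and semisimple
  elements of that group, and algebraic homomorphisms respect this
  decomposition. In a connected commutative $\Q$-group, the map
  $g \mapsto g_{\mathrm u}$ is a homomorphism and the semisimple
  elements form a $\Q$-torus. See \cite[4.4, 4.7]{Bor91}.

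\item \label{levi} {\em Solvable groups.} A connected solvable
  $\Q$-group is a semidirect product $\bfu \rtimes \bft$ of a unipotent
  $\Q$-group and a $\Q$-torus. Every $\Q$-torus in $\bfu \rtimes \bft$
  is conjugate into $\bft$ by an element of $\bfu(\Q)$. See
  \cite[Thm.~2.3]{PR94}.

\item \label{malcev} {\em Mal'cev rigidity.} A unipotent $\Q$-group
  $\bfv$ is connected, and $\log$ is a bijection from $\bfv(\Q)$ to its
  rational Lie algebra $\fv$. We identify homomorphisms of unipotent
  groups with their differentials, so that $\Aut(\bfv)$ is a $\Q$-group
  with rational points $\Aut(\fv)$. Call $\Sigma \leq \bfv(\Q)$
  {\em full} if $\log\Sigma$ spans $\fv$; equivalently, every element of
  $\bfv(\Q)$ has a positive power in $\Sigma$. A full subgroup is
  Zariski-dense. Every homomorphism from it to the rational points of a
  unipotent $\Q$-group extends uniquely to a $\Q$-homomorphism on
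  $\bfv$, and the extension is injective if the original map is. See
  \cite[Ch.~II]{Rag72} for lattices. The general case follows by
  restricting to the lattice $\Sigma \cap \bfv(\Z)$, since roots in
  unipotent groups are unique.

\item \label{arith} {\em $S$-integer points.} A $\Q$-homomorphism
  $\bfg \to \bfg'$ sends a finite-index subgroup of $\bfg(S)$ into
  $\bfg'(S)$. If $\bft$ is a $\Q$-torus, then $\bft(S)$ is finitely
  generated. See \cite[Thms.~5.9, 5.12]{PR94}.
\end{enumerate}

Finally, if $\bfv$ is unipotent and $\Sigma \leq \bfv(\Q)$, then for
each $k \geq 1$ the $k$th powers generate a finite-index subgroup of
$\Sigma$. Indeed, $\Sigma$ has a finite central series whose factors $A$
embed in $\Q$, and each $A/kA$ is finite.

\section{Proof of the main theorems} \label{proofsec}

\heading{Setup.} Passing to the identity component, we may assume that
$\bfg = \bfu \rtimes \bft \leq \GL_n(\C)$. Let $\fu$ be the rational Lie
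algebra of $\bfu$, and put $\Delta = \bfu(S)$. By \ref{arith}, the
projection to $\bft$ sends a finite-index subgroup of $\bfg(S)$ into
$\bft(S)$. That subgroup lies in $\Delta \rtimes \bft(S)$.

The group $\bft(S)$ is finitely generated and diagonalizable, so its
eigenvalues on $\fu$ generate a finitely generated subgroup of $\C^*$.
Choose $k \geq 1$ killing the torsion of both of these groups, and let
$\Lambda$ be the group of $k$th powers in $\bft(S)$. Then
$\Gamma = \Delta \rtimes \Lambda$ has finite index in $\bfg(S)$, and:
\begin{enumerate}[label=(\alph*)]
\item \label{ha} $\Lambda \cong \Z^N$, and the eigenvalues of $\Lambda$
  on $\fu$ lie in a finitely generated free abelian group
  $E \leq \C^*$;
\item \label{hb} $mL \subseteq \log\Delta \subseteq m^{-1}L$ for some
  integer $m \geq 1$ and some additive subgroup $L$ spanning $\fu$;
\item \label{hc} $\bfu(\Q)$ commensurates $\Gamma$.
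\end{enumerate}
For \ref{hb}, let $L$ consist of the matrices in $\fu$ with entries in
$\Z_S$, take $m = n!$, and use the series for $\exp$ and $\log$. For
\ref{hc}, apply \ref{arith} to inner automorphisms. From here on we use
only these three properties.

Identify $\Lambda$ with the lattice $\Z^N$ in the vector group $\C^N$,
and set
\[
\bfv = \bfu \times \C^N, \qquad \fv = \fu \oplus \Q^N, \qquad
\Sigma = \Delta \times \Lambda \leq \bfv(\Q).
\]
The subgroup $\Sigma$ is full by \ref{hb}. Let $\bft$ act on $\bfv$ by
conjugation on $\bfu$ and trivially on $\C^N$, and let $\bft'$ be its
image in $\Aut(\bfv)$. For $x = u\lambda \in \Sigma$, let
$\rho_x \in \bft'$ be the image of $\lambda$, and put
\[
\widehat{x} = x\rho_x \in \bfv \rtimes \bft' \leq \Aff(\bfv).
\]
The map $u\lambda \mapsto u\widehat\lambda$ embeds
$\bfu(\Q) \rtimes \Lambda$ in $\Aff(\bfv)(\Q)$. We identify $\Gamma$
with its image $\{\widehat x : x \in \Sigma\} =
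\Delta \rtimes \widehat\Lambda$. The factor $\Q^N$ centralizes $\Gamma$,
so all of $\bfv(\Q)$ commensurates $\Gamma$ by \ref{hc}.

Let $B$ be the set of $b \in \Aut(\bfv)(\Q)$ such that, for all $x$ in
some finite-index subgroup of $\Sigma$,
\begin{equation} \label{defB}
  b(x) \in \Sigma \qquad \text{and} \qquad
  b\rho_x b^{-1} = \rho_{b(x)}.
\end{equation}
These conditions give $b\,\widehat x\, b^{-1} = \widehat{b(x)}$.

\begin{lemma} \label{linear}
  The set $B$ is a group, it commensurates $\Gamma$, and its Zariski
  closure $\bfb$ satisfies $\bfb(\Q) = B$.
\end{lemma}

\begin{proof}
  Put $M = L \oplus \Z^N$, so that
  $mM \subseteq \log\Sigma \subseteq m^{-1}M$. The set
  \[
  R = \{ a \in \End(\fv) : kaM \subseteq M \text{ for some integer }
  k \geq 1 \}
  \]
  is a $\Q$-subalgebra of $\End(\fv)$. We claim that
  $b \in \Aut(\bfv)(\Q)$ sends a finite-index subgroup of $\Sigma$ into
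  $\Sigma$ if and only if $b \in R$. Such a subgroup contains all $k$th
  powers for some $k$. Then $kb(\log\Sigma) \subseteq \log\Sigma$, and
  so $km^2 bM \subseteq M$. Conversely, if $kbM \subseteq M$, then
  $km^2 b(\log\Sigma) \subseteq \log\Sigma$. Thus $b$ sends into
  $\Sigma$ the subgroup generated by the $(km^2)$th powers, which has
  finite index.

  By \ref{ha} there is an injective homomorphism
  $\ell : E \to (\C,+)$. For a diagonalizable operator $g$ on
  $\fv \otimes \C$ with eigenvalues in $E$, let $\ell(g)$ be the
  operator with the same eigenspaces and with each eigenvalue $e$
  replaced by $\ell(e)$. Then $\ell(g)$ determines $g$, and
  $\ell(bgb^{-1}) = b\,\ell(g)\,b^{-1}$. The $\rho_\lambda$ are
  simultaneously diagonalizable, so
  $\lambda \mapsto \ell(\rho_\lambda)$ is additive on $\Lambda$. Extend
  it to a $\Q$-linear map $D : \fv \to \End(\fv \otimes \C)$ vanishing
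  on $\fu$. Then $D(\log x) = \ell(\rho_x)$ for all $x \in \Sigma$.

  When $x$ and $b(x)$ lie in $\Sigma$, the second condition in
  \eqref{defB} therefore says that $bD(X)b^{-1} = D(bX)$ for
  $X = \log x$. This is linear in $X$, and the logarithms of any
  finite-index subgroup of $\Sigma$ span $\fv$. Hence
  \begin{equation} \label{eqB}
    B = \{ b \in \Aut(\fv) \cap R \ :\ bD(X) = D(bX)\,b
    \text{ for all } X \in \fv \}.
  \end{equation}

  This set is a group; note that $b^{-1} \in R$ because $b^{-1}$ is a
  polynomial in $b$. The conditions in \eqref{eqB} are polynomial
  equations, with complex coefficients, in the entries of $b$. They
  continue to hold on $\bfb$, so $\bfb(\Q) = B$.

  Finally, let $b \in B$. By \eqref{defB}, the group
  $\Gamma \cap b^{-1}\Gamma b$ contains finite-index subgroups of
  $\Delta$ and of $\widehat\Lambda$, so it has finite index in $\Gamma$.
  The same holds for $b^{-1}$, so $b$ commensurates $\Gamma$.
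\end{proof}

\begin{proposition} \label{rigid}
  Every commensuration of $\Gamma$ is conjugation by an element of
  $\bfv(\Q) \rtimes B$.
\end{proposition}

\begin{proof}
  Let $\phi : \Gamma_1 \to \Gamma_2$ be an isomorphism between
  finite-index subgroups of $\Gamma$. Let $\bfc$ be the identity
  component of the Zariski closure of
  $\phi(\Gamma_1 \cap \widehat\Lambda)$. It is a commutative
  $\Q$-subgroup of $\bfv \rtimes \bft'$. By \ref{jordan} and \ref{levi},
  after composing $\phi$ with conjugation by an element of $\bfv(\Q)$,
  we may assume that the semisimple elements of $\bfc$ lie in $\bft'$.
  After restricting $\phi$, we may also assume that
  $\Gamma_1 = \Delta_1 \rtimes \widehat\Lambda_1$, where
  $\Delta_1 \leq \Delta$ and $\Lambda_1 \leq \Lambda$ have finite index
  and $\phi(\widehat\Lambda_1) \subseteq \bfc$.

  Put $\Sigma_1 = \Delta_1 \times \Lambda_1$, and define an injection
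  $b : \Sigma_1 \to \Sigma$ by $\phi(\widehat x) = \widehat{b(x)}$. We
  show in three steps that $b$ is a homomorphism.

  \smallskip
  {\em Step 1: $b$ is a homomorphism on $\Lambda_1$.} For
  $\lambda \in \Lambda_1$, the semisimple part of
  $\phi(\widehat\lambda) = b(\lambda)\rho_{b(\lambda)}$ lies in $\bft'$.
  It therefore equals the projection $\rho_{b(\lambda)}$ of
  $\phi(\widehat\lambda)$ to $\bft'$. So $b(\lambda)$ is the unipotent
  part of $\phi(\widehat\lambda)$, and \ref{jordan} applies.

  \smallskip
  {\em Step 2: $\phi(\Delta_1) \subseteq \bfv$.} Let
  $\gamma = y\rho_y$ lie in $\phi(\Delta_1)$, which is a nilpotent
  normal subgroup of $\Gamma_2$. Some iterate of the map
  $u \mapsto \gamma u \gamma^{-1} u^{-1}$ from $\bfu$ to $\bfu$ is
  trivial on $\Gamma_2 \cap \bfu$, and so on $\bfu$ by density.
  Differentiating at the identity shows that $\Ad(\gamma) - 1$ is
  nilpotent on $\fu$. Now $\Ad(y)$ acts trivially on the lower central
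  quotients of $\fu$, so $\Ad(\gamma) = \Ad(y)\rho_y$ and $\rho_y$ have
  the same eigenvalues on $\fu$. As $\rho_y$ is diagonalizable,
  $\rho_y = 1$.

  It follows that $b = \phi$ on $\Delta_1$, and that
  $b(u\lambda) = b(u)b(\lambda)$ for $u \in \Delta_1$ and
  $\lambda \in \Lambda_1$.

  \smallskip
  {\em Step 3: $b(\Lambda_1)$ commutes with $b(\Delta_1)$.} By
  \ref{malcev}, the restriction of $\phi$ to $\Delta_1$ extends to a
  homomorphism $\alpha : \bfu \to \bfv$. For $\lambda \in \Lambda_1$,
  the identity $\alpha(\rho_\lambda(u)) =
  \phi(\widehat\lambda)\,\alpha(u)\,\phi(\widehat\lambda)^{-1}$ holds on
  $\Delta_1$, and so on $\bfu$. Hence $\Ad(\phi(\widehat\lambda))$
  preserves $\alpha(\fu)$ and is semisimple on it, because
  $\rho_\lambda$ is semisimple on $\fu$. Its unipotent part, which is
  $\Ad(b(\lambda))$ by Step 1, is therefore trivial on $\alpha(\fu)$.
  Thus $b(\lambda)$ centralizes $\alpha(\bfu) \supseteq b(\Delta_1)$.

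  \smallskip
  So $b$ is an injective homomorphism, and by \ref{malcev} it extends to
  an element $b \in \Aut(\bfv)(\Q)$. For $x, y \in \Sigma_1$ we have
  $\widehat x\,\widehat y = \widehat{z}$ with
  $z = x\,\rho_x(y) \in \Sigma_1$. Applying $\phi$ and comparing
  components in $\bfv$ gives
  \[
  b(x)\,\rho_{b(x)}(b(y)) = b(z) = b(x)\,b(\rho_x(y)).
  \]
  Since $\Sigma_1$ is dense in $\bfv$, we get $\rho_{b(x)}b = b\rho_x$.
  Thus $b \in B$, and $\phi(\widehat x) = b\,\widehat x\,b^{-1}$ for all
  $x \in \Sigma_1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{mainthm} and \ref{affthm}]
  Put $\bfp = \bfv \rtimes \bfb$. By Lemma \ref{linear}, the
  Zariski-dense subgroup $\bfp(\Q) = \bfv(\Q) \rtimes B$ commensurates
  $\Gamma$. By Proposition \ref{rigid}, the resulting homomorphism
  $\bfp(\Q) \to \Comm(\Gamma)$ is onto.

  Let $\bfh$ be the identity component of the Zariski closure of
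  $\Gamma$ in $\Aff(\bfv)$, and let $\bfk$ be the centralizer of $\bfh$
  in $\bfp$. Both are $\Q$-groups. An element centralizes a finite-index
  subgroup of $\Gamma$ exactly when it centralizes $\bfh$, so the kernel
  of our homomorphism is $\bfk(\Q)$. Every element commensurating
  $\Gamma$ normalizes $\bfh$. Hence $\bfp$ normalizes $\bfh$, and $\bfk$
  is normal in $\bfp$.

  The closure of $\Gamma$ contains $\Delta$ and the unipotent part
  $\lambda$ of each $\widehat\lambda$. So it contains $\Sigma$, and
  therefore $\bfv \leq \bfh$. An element of $\Aff(\bfv)$ that
  centralizes $\bfv$ lies in the unipotent group
  $\bfv \rtimes \Inn(\bfv)$, so $\bfk$ is unipotent. By \ref{quot},
  \[
  \Comm(\bfg(S)) \cong \Comm(\Gamma) \cong \bfp(\Q)/\bfk(\Q)
  = (\bfp/\bfk)(\Q). \qedhere
  \]
\end{proof}

\begin{remark}
  The group $M$ is isomorphic to $\Z_S^{\dim \fu} \oplus \Z^N$. So the
  algebra $R$ in \eqref{eqB} is all of $\End(\fv)$ when $S$ is empty,
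  and is the stabilizer of $\fu$ otherwise. The proof does not need to
  know which.
\end{remark}

\section{Number fields and Baumslag--Solitar groups} \label{extrasec}

After its setup, Section \ref{proofsec} applies to any group
$\Delta \rtimes \Lambda$ with $\Delta \leq \bfu(\Q)$ and
$\Lambda \leq \bft(\Q)$ that satisfies \ref{ha}--\ref{hc}. Here are two
instances.

\begin{corollary} \label{numberfield}
  Let $F$ be a number field, let $\mathcal{O}_S$ be its ring of
  $S$-integers for a finite set of places $S$, and let $\bfg$ be a
  solvable linear algebraic group over $F$. Then
  $\Comm(\bfg(\mathcal{O}_S)) \cong \bfa(\Q)$ for some $\Q$-group
  $\bfa$.
\end{corollary}

\begin{proof}
  The references for \ref{levi} and \ref{arith} prove these facts over
  $F$. So we may assume that $\bfg = \bfu \rtimes \bft \leq \GL_n$. As
  before, $\bfu(\mathcal{O}_S) \rtimes \bft(\mathcal{O}_S)$ has finite
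  index in $\bfg(\mathcal{O}_S)$ and is commensurated by $\bfu(F)$, and
  $\bft(\mathcal{O}_S)$ is finitely generated.

  Restriction of scalars makes $\bfu(F)$ and $\bft(F)$ the rational
  points of a unipotent $\Q$-group and a $\Q$-torus. The rational Lie
  algebra $\fu$ of the former is the $F$-Lie algebra of $\bfu$, viewed
  over $\Q$. Put $\Delta = \bfu(\mathcal{O}_S)$, and choose $\Lambda$ of
  finite index in $\bft(\mathcal{O}_S)$ as in Section \ref{proofsec}.
  Then \ref{ha} and \ref{hc} hold. So does \ref{hb}, with $m = n!$ and
  $L$ the set of matrices in $\fu$ with entries in $\mathcal{O}_S$.
\end{proof}

We recall, but have not been able to check, that the journal version of
\cite{Stu16} proves Corollary \ref{numberfield} for unipotent $\bfg$ and
raises the solvable case.

\begin{example}
  For $q \geq 2$, the group $BS(1,q)$ is
  $\Z[1/q] \rtimes \langle t \rangle$, where $t$ acts as multiplication
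  by $q$. Properties \ref{ha} and \ref{hb} are clear. Conjugation by
  $v \in \Q$ fixes $\Z[1/q]$ and multiplies $t^k$ by the translation
  $(1-q^k)v$. This lies in $\Z[1/q]$ for a suitable $k \geq 1$, which
  gives \ref{hc}.

  Here $\fv = \Q^2$ and $D(x,w) = \diag(w\,\ell(q), 0)$. Taking traces
  in $bD(X)b^{-1} = D(bX)$ shows that each $b \in B$ preserves the
  coordinate $w$. Then $b$ commutes with $\diag(1,0)$, and we find that
  $B = \{\diag(a,1) : a \in \Q^*\}$. The group $\bfk$ is the factor
  $0 \times \C$ of $\bfv$. Therefore
  $\Comm(BS(1,q)) \cong \Q \rtimes \Q^*$, in agreement with
  \cite{Bog10}.
\end{example}

\end{document}
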